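\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BG}{\mathbf{G}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A central limit theorem for partial duals and graph embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the genus of a random partial dual of any orientable ribbon graph with $m$ edges lies within Wasserstein distance $O((\log m)^{3/2}\log\log m)$ of a normal variable with the same mean and variance. The same bound holds for the Euler genus of a random embedding of any connected graph. These distributions are therefore asymptotically normal whenever their standard deviation is at least $(\log m)^{1+\varepsilon}$. A weaker bound covers the partial duals of all ribbon graphs and the orientable embeddings of all connected graphs. We also obtain local limit theorems and log-concavity near the mean.
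\end{abstract}

\maketitle

\section{Introduction and motivation}\label{s.intro}

A ribbon graph $\BG$ has a partial dual $\BG^{\BA}$ for each set $\BA$ of its edges (Chmutov \cite{Ch}). Unlike the natural dual, a partial dual usually lies on a different surface from $\BG$. In his characterization of partially dual graphs, Moffatt \cite{Mo1} gave a formula for the genus of $\BG^{\BA}$, and he later determined when this genus is very small \cite{Mo2}. The subject of this paper is the genus of a \emph{typical} partial dual. When $\BG$ is plane, this is the genus of the Turaev surface of a link diagram with a fixed shadow and random crossings (see \cite{Ch,Da}).

Gross, Mansour and Tucker \cite{GMT1} began the enumeration of partial duals by genus. Their model was the \emph{genus distribution} of Gross and Furst \cite{GF}, which counts the embeddings of a graph by genus. In both settings the distribution was conjectured to be log-concave \cite{GRT,GMT1}, and in both settings the conjecture is false \cite{Moh,GMT2}.

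A central limit theorem is a natural replacement for these conjectures. Asymptotic normality is known for particular families of partial-dual distributions \cite{CC}, and for the embedding distributions of linear, tree-like and ring-like families of graphs \cite{ZPC,CFGZ}; see \cite{CY} for wheels. The proofs use an explicit generating function or a decomposition into nearly independent parts. Chen, Fang, Gao and Zhang \cite[Section~1]{CFGZ} observe that normality should be a general phenomenon for sparse graphs, and that such a statement is hard to formulate and to prove. The difficulty is that one face can pass through most of the graph, so a local change can have effects anywhere.

We prove such a statement for arbitrary graphs and ribbon graphs. For a random variable $X$ with standard deviation $\sigma$, let
\[ \W(X)=\sup_{\varphi}\big|\Ex\varphi(X)-\Ex\varphi(\Ex X+\sigma Z)\big|, \]
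where $Z$ is standard normal and $\varphi$ ranges over the $1$-Lipschitz functions. This Wasserstein distance is not rescaled, so $\W(X)=o(\sigma)$ implies asymptotic normality. Throughout, $m\ge16$ and
\[ L=L(m)=\log m\,\log\log m. \]

\begin{theorem}[Main Theorem]\label{t.main}
There is an absolute constant $C$ with the following property. Let $\gamma$, with standard deviation $\sigma$, be the Euler genus of a uniformly random
\begin{enumerate}
\item[(a)] partial dual of an orientable ribbon graph,
\item[(b)] partial Petrial of a ribbon graph,
\item[(c)] embedding, orientable or not, of a connected graph, or
\item[(d)] orientable embedding of a connected graph of maximum degree at most three,
\end{enumerate}
where the given graph or ribbon graph has $m$ edges. Then
\[ \W(\gamma)\le C L\sqrt{\log(2+\sigma)}. \]
If instead $\gamma$ is the Euler genus of a uniformly random
\begin{enumerate}
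\item[(e)] partial dual of an arbitrary ribbon graph, or
\item[(f)] orientable embedding of an arbitrary connected graph,
\end{enumerate}
then
\[ \W(\gamma)\le C L\sqrt{\log(2+\sigma)}+C\mu^{1/4}\sqrt{\log m}. \]
Here $\mu$ is the expected number of faces, or, for partial duals, of vertices and faces together.
\end{theorem}

We may discard isolated vertices, and then $\mu\le4m$. So the theorem has the following consequence.

\begin{corollary}\label{c.clt}
Fix $\varepsilon>0$ and let $m\to\infty$. In cases {\rm(a)--(d)}, $(\gamma-\Ex\gamma)/\sigma$ converges in distribution to $Z$ whenever $\sigma\ge(\log m)^{1+\varepsilon}$. In cases {\rm(e)} and {\rm(f)} it does so if also $\sigma^4/(\mu\log^2m)\to\infty$, and in particular whenever $\sigma\ge m^{1/4+\varepsilon}$.
\end{corollary}

Some hypothesis on $\sigma$ is needed, since every partial dual of a tree is plane. For connected graphs in cases (b) and (c), we show that $\sigma^2\ge(\mu-1)/2$, so it is enough that $\mu\ge(\log m)^{2+\varepsilon}$. With a few more faces we can describe the individual terms of the distribution. Let $\phi$ denote the standard normal density.

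\begin{theorem}\label{t.local}
Let $m\to\infty$, and let $X$, with standard deviation $\sigma$, be either
\begin{enumerate}
\item the Euler genus in case {\rm(b)} or {\rm(c)}, where the graph is connected and $\mu\ge(\log m)^6$; or
\item the genus of a uniformly random partial dual of a simple $3$-connected plane graph with $m$ edges.
\end{enumerate}
Write $p_k=\Pb(X=k)$. Then $\sigma p_k-\phi((k-\Ex X)/\sigma)\to0$ uniformly in $k$. Moreover, for each fixed $t$ and all large $m$, we have $p_k^2>p_{k-1}p_{k+1}$ whenever $|k-\Ex X|\le t\sigma$.
\end{theorem}

Thus log-concavity holds on an interval that carries almost all of the distribution.

We do not prove that $\sigma\to\infty$ alone implies normality. In particular, Corollary~\ref{c.clt} says nothing about complete graphs, whose random orientable embeddings have only logarithmically many faces on average \cite{CHMMS}. We also do not know whether the term involving $\mu$ can be removed in cases (e) and (f).

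The proof of Theorem~\ref{t.main} reveals the random choices in a random order, and shows that the variance still to come is nearly predictable. It builds on three earlier ideas. The first is the fluctuation of an explored percolation cluster, due to Aizenman, Kesten and Newman \cite{AKN} and developed by Hutchcroft \cite{Hu}. The second is random pinning, as in \cite{CE}. The third is Gaussian smoothing along a martingale, as in \cite{Bo,EMZ}. Central limit theorems for the number of percolation clusters on lattices, and on other homogeneous graphs, are given in \cite{CG,AMC}. The step that lets us dispense with geometry is Lemma~\ref{l.nu}, which bounds the effect of the random choices on the variance.

Section~\ref{s.rg} collects what we need about ribbon graphs. Section~\ref{s.sw} introduces switching systems and proves a normal approximation for their number of components. In Section~\ref{s.gd} each of the six cases is expressed as a switching system. Theorem~\ref{t.main} is proved in Subsection~\ref{ss.main} and Theorem~\ref{t.local} in Subsection~\ref{ss.local}.

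\section{Ribbon graphs}\label{s.rg}

\subsection{Partial duals, partial Petrials and embeddings}

\begin{definition}
A \emph{ribbon graph} $\BG$ is a surface with boundary built from discs, its \emph{vertices}, and rectangles, its \emph{edges}. Two opposite segments of each rectangle, its \emph{ends}, are attached to the boundaries of vertices, and all ends are disjoint. The other two segments are its \emph{sides}. The boundary components of $\BG$ are its \emph{faces}.
\end{definition}

Write $k(\BG)$, $v(\BG)$, $e(\BG)$ and $p(\BG)$ for the numbers of components, vertices, edges and faces. The \emph{Euler genus} is
\begin{equation}\label{e.euler}
\gamma(\BG)=2k(\BG)-v(\BG)+e(\BG)-p(\BG).
\end{equation}
It is twice the genus when $\BG$ is orientable. For a set $\BA$ of edges, $p(\BA)$ is the number of faces of the spanning ribbon subgraph with edge set $\BA$.

The \emph{partial dual} $\BG^{\BA}$ is formed by gluing a disc along each face of this subgraph and removing the interiors of the old vertices. Partial duality preserves $k$, $e$ and orientability \cite{Ch}. Also $v(\BG^{\BA})=p(\BA)$ and $p(\BG^{\BA})=p(\BA^c)$ \cite[Section~3]{Mo1}. Hence
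\begin{equation}\label{e.genus}
\gamma(\BG^{\BA})=2k(\BG)+e(\BG)-p(\BA)-p(\BA^c).
\end{equation}
The \emph{partial Petrial} along $\BA$ is formed by giving each edge of $\BA$ a half-twist \cite{EM}. A random partial dual or partial Petrial is obtained by choosing $\BA$ uniformly.

A \emph{random orientable embedding} of a graph is the ribbon graph given by independent, uniform cyclic orders of the half-edges at the vertices. A \emph{random embedding} is a random partial Petrial of a random orientable embedding. It is customary to leave a fixed spanning tree untwisted. This gives the same distribution, because the tree can be untwisted by turning vertices over.

\subsection{Faces as curves}\label{ss.curves}

Assume that there are no isolated vertices. The ends of the edges cut the boundaries of the vertices into arcs, called \emph{corners}. Each of the four tips of a rectangle $\be$ lies on a corner. The tips can be paired in three ways: along the ends, along the sides, or diagonally. Each pairing gives two \emph{links} between corners.

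If we use the sides for edges in $\BA$ and the ends for the other edges, then the components of the resulting graph on the corners are the faces counted by $p(\BA)$. If we use the diagonals for edges in $\BA$ and the sides for the others, then the components are the faces of the partial Petrial.

The next lemma is an expansion in the manner of Tutte's activities.

\begin{lemma}\label{l.thin}
Let $N$ be the number of faces of a random partial Petrial of a connected ribbon graph. There is a random integer $\tau\ge0$ such that $N-1$ is distributed as the number of heads in $\tau$ fair coin tosses. Consequently $\Var N\ge(\Ex N-1)/2$.
\end{lemma}

\begin{proof}
Let $F$ be a $4$-regular graph, possibly with some circles containing no vertices, and suppose that two different pairings of the half-edges are specified at each vertex. Smooth each vertex according to one of its two pairings, chosen independently and fairly. Let $N(F)$ be the number of closed curves that result, and put $Z_F(q)=\Ex\, q^{N(F)-k(F)}$, where $k(F)$ counts the components of $F$. We show by induction that $Z_F$ is a convex combination of powers of $(1+q)/2$.

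If there are no vertices then $Z_F=1$. Otherwise let $F^+$ and $F^-$ be the two smoothings at one vertex. Each has $k(F)$ or $k(F)+1$ components. If both have $k(F)$, then $Z_F=(Z_{F^+}+Z_{F^-})/2$. Suppose that $F^+$, say, has $k(F)+1$. However the other vertices are smoothed, its two new strands lie on different curves, and the other pairing joins these curves into one. Hence $Z_F=\frac{1+q}2Z_{F^+}$. This completes the induction.

Apply this to the connected $4$-regular graph whose vertices are the edges of the ribbon graph and whose edges are its corners, using the side and diagonal pairings. Finally, $\Ex N-1=\Ex\tau/2$ and $\Var N\ge\Ex\tau/4$.
\end{proof}

\section{Switching systems}\label{s.sw}

\subsection{Components and pieces}

\begin{definition}
A \emph{switching system} consists of a finite set of \emph{switches}. Each switch $f$ has a non-empty set $P_f$ of \emph{points}, and two graphs $\Gamma_f^{+}$ and $\Gamma_f^{-}$ on $P_f$, whose edges we call links. Different switches may share points. For a choice $x=(x_f)$ of signs $\pm1$, let $\Gamma(x)$ be the union of the graphs $\Gamma_f^{x_f}$. Let $N=N(x)$ be its number of components, and $n_f=n_f(x)$ the number of components that meet $P_f$.
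\end{definition}

In this section there are at most $m$ switches, each with at most $d$ points. The constants $C$, and those implicit in $O(\cdot)$, depend only on $d$. The components that miss $P_f$ are unaffected by $f$, so
\begin{equation}\label{e.local}
N-n_f\ \text{ does not depend on } x_f.
\end{equation}
In particular, changing one sign changes $N$ by less than $d$.

\begin{definition}
Write $n_f^{+}$ and $n_f^{-}$ for the values of $n_f$ when $x_f=+1$ and $x_f=-1$, as functions of the other signs. The switch $f$ is \emph{balanced} if there is a constant $\kappa_f\in[0,2d]$ such that $n_f^++n_f^-=\kappa_f$ whenever $n_f^+\ne n_f^-$.
\end{definition}

\begin{example}\label{ex.petrial}
Given a ribbon graph, take the corners as points and one switch for each edge, choosing between its side links and its diagonal links. Then $N$ counts the faces of a partial Petrial. The two links of a switch cover all of its points, so $n_f\in\{1,2\}$. Every switch is therefore balanced, with $\kappa_f=3$.
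\end{example}

\begin{example}\label{ex.dual}
Now take two disjoint copies of the corners, and again one switch for each edge $\be$. If $\be\in\BA$, the switch uses the side links in the first copy and the end links in the second. If $\be\notin\BA$, it does the opposite. Then $N=p(\BA)+p(\BA^c)$, and we may take $d=8$.

Suppose that the ribbon graph is orientable. By \eqref{e.euler}, adding an edge to a spanning subgraph changes the parity of its number of faces. So in each copy the two signs give one and two components meeting the switch, in some order. Every switch is therefore balanced, with $\kappa_f=6$.
\end{example}

Suppose that $Q$ is the point set of a component of $\Gamma(x)$, and let $T_Q$ be the set of switches that meet $Q$. We call the pair $\ell=(Q,x|_{T_Q})$ a \emph{piece}. Every link at a point of $Q$ belongs to a switch in $T_Q$. Hence $Q$ is a component for every choice of signs that agrees with $x$ on $T_Q$. For such choices we say that $\ell$ is \emph{present}, and we write $\one_\ell$ for the indicator of this event. The present pieces correspond bijectively to the components.

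\subsection{Exploring a component}

A \emph{state} fixes the signs outside a set $U$ of \emph{free} switches, and chooses the signs in $U$ independently and uniformly. The lemmas of this subsection and the next hold in every state, with expectations taken in that state.

Let $c\in\mathbb R^U$, extended by zero outside $U$, and let $\|c\|$ be its Euclidean norm. For a set $T$ of switches put
\[ c(T)=\sum_{f\in T}c_fx_f,\qquad V(T)=\sum_{f\in T}c_f^2. \]
A piece $\ell$ prescribes the signs on $T_Q$, and so determines numbers $c(\ell)=c(T_Q)$ and $V(\ell)=V(T_Q)$. For a set $Y$ of points, let $T(Y)$ be the random set of switches that meet a component containing a point of $Y$.

\begin{lemma}\label{l.explore}
For every fixed set $Y$ of points and every real $\lambda$,
\[ \Ex\exp\big(\lambda c(T(Y))-\tfrac12\lambda^2V(T(Y))\big)\le1. \]
\end{lemma}

\begin{proof}
Read signs one at a time. At each step, read the first unread switch that has a point in $Y$, or a point joined to $Y$ by links already read. When none remains, the switches read are exactly those of $T(Y)$. The next switch is always determined by the signs read before it. Since $\cosh y\le e^{y^2/2}$, the exponential evaluated on the switches read so far is a supermartingale.
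\end{proof}

Set
\[ K=4d\big(1+\log(2+2\log_2m)\big),\qquad H=1+\log m, \]
so that $KH=O(L)$.

\begin{lemma}\label{l.square}
We have $\Ex\sum_\ell c(\ell)^2\one_\ell\le K\|c\|^2$.
\end{lemma}

\begin{proof}
We may assume that $\|c\|=1$. For each present piece with $V(\ell)>0$, share $c(\ell)^2$ among its switches in proportion to $c_f^2$. This gives
\[ \sum_\ell c(\ell)^2\one_\ell\le\sum_{f:\,c_f\ne0}c_f^2\sum_{y\in P_f}\frac{c(T(\{y\}))^2}{V(T(\{y\}))}. \]
Fix $f$ and $y\in P_f$, and write $T=T(\{y\})$. Since $f\in T$, we have $c_f^2\le V(T)\le1$. So $V(T)$ lies in one of at most $I_f=1+\log_2c_f^{-2}$ intervals $(\beta/2,\beta]$, with $\beta=1,\frac12,\frac14,\dots$. Lemma~\ref{l.explore} and Markov's inequality give
\[ \Pb\big(c(T)^2\ge t\beta/2,\ V(T)\le\beta\big)\le2e^{-t/4}. \]
Hence $\Pb(c(T)^2\ge tV(T))\le\min(1,2I_fe^{-t/4})$. Integrating over $t$, we find that
\[ \Ex[c(T)^2/V(T)]\le4+4\log(2I_f). \]
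The function $z\mapsto\log(2+2\log_2z)$ is increasing and concave for $z\ge1$. Jensen's inequality with weights $c_f^2$ therefore gives $\sum_fc_f^2\log(2I_f)\le\log(2+2\log_2m)$, and the lemma follows.
\end{proof}

This estimate controls any sum over the components.

\begin{lemma}\label{l.var}
Let $\Psi=\sum_\ell a(\ell)\one_\ell$, where the $a(\ell)$ are real numbers. Then
\[ \sum_{f\in U}\big(\Ex[x_f\Psi]\big)^2\le K\,\Ex\sum_\ell a(\ell)^2\one_\ell
\qquad\text{and}\qquad
\Var\Psi\le KH\,\Ex\sum_\ell a(\ell)^2\one_\ell. \]
\end{lemma}

\begin{proof}
Let $c\in\mathbb R^U$ be a unit vector. A free sign that is not prescribed by $\ell$ is independent of $\one_\ell$ and has mean zero. Hence
\[ \sum_fc_f\Ex[x_f\Psi]=\Ex\sum_\ell a(\ell)c(\ell)\one_\ell. \]
The Cauchy--Schwarz inequality and Lemma~\ref{l.square} give the first bound.

For the second, reveal the free signs in a uniformly random order. Suppose that $r$ signs remain. Revealing $x_f$ changes the conditional mean of $\Psi$ by $x_f\Ex'[x_f\Psi]$, where $\Ex'$ is expectation in the current state. By the first bound, the next change has conditional second moment at most $(K/r)\Ex'\sum_\ell a(\ell)^2\one_\ell$. These changes are martingale differences, and $\sum_{r\le m}1/r\le H$. Taking expectations and summing completes the proof.
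\end{proof}

\subsection{The effect of a switch on the variance}

In a given state, let $M=\Ex N$ and $S=\Var N$. For a free switch $f$ define
\[ b_f=\Ex[x_fN],\qquad \nu_f=\Ex[x_f(N-M)^2],\qquad w_f=\Ex[x_fn_f^2]. \]
Revealing $x_f$ replaces $M$ and $S$ by
\begin{equation}\label{e.step}
M+b_fx_f\qquad\text{and}\qquad S-b_f^2+\nu_fx_f.
\end{equation}
Bessel's inequality gives $\|b\|^2\le S$. For a general function of the signs, $\|\nu\|$ can be of order $S$, and then the distribution need not be close to normal. We show that $\nu$ is much smaller here. First we bound $w$.

\begin{lemma}\label{l.w}
If $f$ is balanced then $w_f=\kappa_fb_f$. In all cases, $\|w\|^2\le CM\log m$.
\end{lemma}

\begin{proof}
By \eqref{e.local}, $b_f=\frac12\Ex[n_f^+-n_f^-]$. Also $w_f=\frac12\Ex[(n_f^+)^2-(n_f^-)^2]$, which gives the first statement.

For the second, fix $t\in(0,1)$ and a unit vector $c\in\mathbb R^U$. Given $x$, colour each component red independently with probability $1-t$. Let $R$ be the set of switches that meet a red component. Then
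\[ \Ex\,c(R)=\sum_fc_f\Ex[x_f(1-t^{n_f})]=-\sum_fc_f\Ex[x_ft^{n_f}]. \]
Choosing one point from each red component shows that $R=T(Y)$ for some set $Y$ with $|Y|\le N$. So, for $\lambda>0$,
\[ \exp\big(\lambda c(R)-N\log(dm)\big)\le\sum_Y(dm)^{-|Y|}\exp\big(\lambda c(T(Y))\big), \]
where the sum is over all sets of points. There are at most $dm$ points, and $V(T(Y))\le1$. By Lemma~\ref{l.explore}, the right-hand side has expectation at most $e^{1+\lambda^2/2}$. Jensen's inequality now gives
\[ \lambda\,\Ex\,c(R)\le1+M\log(dm)+\lambda^2/2. \]
Optimizing over $\lambda$ and $c$, we find that the vector $(\Ex[x_ft^{n_f}])_{f\in U}$ has squared norm at most $2+2M\log(dm)$.

Finally, fix distinct $t_1,\dots,t_d\in(0,1)$. By the Vandermonde determinant, the function $n\mapsto n^2$ on $\{1,\dots,d\}$ is a linear combination of the functions $n\mapsto t_j^n$. As $M\ge1$, the bound follows.
\end{proof}

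\begin{lemma}\label{l.nu}
We have $\|\nu+w\|\le2K\sqrt{HS}$.
\end{lemma}

\begin{proof}
By \eqref{e.local}, $\Ex[x_f(N-M-n_f)^2]=0$. Expanding the square gives
\[ \nu_f+w_f=2\Cov(N,x_fn_f). \]
Let $c\in\mathbb R^U$ be a unit vector. Each switch $f$ meets exactly $n_f$ components, so
\[ \Psi:=\sum_fc_fx_fn_f=\sum_\ell c(\ell)\one_\ell. \]
Lemmas~\ref{l.var} and~\ref{l.square} give $\Var\Psi\le K^2H$. Therefore
\[ \langle c,\nu+w\rangle=2\Cov(N,\Psi)\le2K\sqrt{HS}. \qedhere\]
\end{proof}

\subsection{Normal approximation}

\begin{theorem}\label{t.switch}
Let all signs be independent and uniform, and let $N$ have mean $\mu$ and variance $\sigma^2$.
\begin{enumerate}
\item $\sigma^2\le CL\mu$, and $\Pb(|N-\mu|\ge\mu/2)\le2e^{-\mu/(CL)}$.
\item $\W(N)\le CL\sqrt{\log(2+\sigma)}+C\mu^{1/4}\sqrt{\log m}$.
\item Let $J$ be a set of balanced switches. Suppose either that $J$ contains every switch, or that $S\ge(M-1)/2$ in every state whose set of free switches is $J$. Then the last term in {\rm(2)} may be omitted.
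\end{enumerate}
\end{theorem}

For (2) and (3), we follow the normal distribution whose mean and variance are those of the current state. At the start this is the distribution that we wish to compare with $N$, and at the end it is the point mass at $N$. Lemma~\ref{l.nu} will show that, on average, it moves very little.

\begin{proof}
For (1), the variance bound is Lemma~\ref{l.var} with $a\equiv1$. For the tail bound we use Freedman's inequality \cite{Fr}. If a martingale has differences bounded by $d$, and the sum of their conditional variances is at most $y$, then it moves by $t$ or more with probability at most $2\exp(-t^2/(2y+2dt))$. Reveal the signs in a uniformly random order, and stop when the conditional mean $M$ first satisfies $|M-\mu|\ge\mu/2$. By Lemma~\ref{l.var}, a step with $r$ signs remaining has conditional variance at most $KM/r$. So we may take $y=\frac32KH\mu$ and $t=\mu/2$.

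We prove (2) and (3) together, taking $J=\emptyset$ for (2). Reveal the signs outside $J$ in a uniformly random order, and then those in $J$ in a uniformly random order. At step $k$ the next switch is uniform in a set of $r_k$ candidates. The numbers $r_k$ are deterministic, and $\sum_k1/r_k\le2H$. Let $M_k$ and $S_k$ be the mean and variance before this step, and restrict the vectors $b$, $\nu$ and $w$ to the candidates. Put
\[ D_k=\|b\|^2/r_k,\qquad s_k=S_k+a, \]
where $a\ge4d^2$ is a constant to be chosen. Finally, let $\omega_k=M_k\log m$ for (2), and $\omega_k=0$ for (3). Then $\omega=\Ex\omega_k$ is $\mu\log m$ or $0$, independently of $k$.

\medskip
\noindent\underline{Claim 1:} $\|\nu\|^2=O(K^2Hs_k+\omega_k)$.

\smallskip
\noindent\emph{Proof of Claim 1:}
By Lemma~\ref{l.nu}, it is enough to bound $\|w\|^2$. For (2), apply Lemma~\ref{l.w}. For (3), if the candidates lie in $J$ then $\|w\|^2\le4d^2\|b\|^2\le4d^2S_k$. If they do not, then all of $J$ is still free. The hypothesis and the law of total variance give $S_k\ge(M_k-1)/2$, so Lemma~\ref{l.w} gives $\|w\|^2=O(Hs_k)$.

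\medskip
\noindent\underline{Claim 2:} With $\Lambda=\log(1+\sigma^2)$, we have $\sum_k\Ex[D_k/s_k]\le\Lambda$ and $\sum_k\Ex[D_k/s_k^2]\le1/a$.

\smallskip
\noindent\emph{Proof of Claim 2:}
By \eqref{e.step}, the conditional mean of $s_{k+1}$ is $s_k-D_k$. So for a differentiable concave function $h$, the conditional mean of $h(s_{k+1})$ is at most $h(s_k)-h'(s_k)D_k$. The sequence $(s_k)$ starts at $\sigma^2+a$ and ends at $a$. Sum over $k$, with $h(s)=\log s$ and with $h(s)=-1/s$.

\medskip
Fix a $1$-Lipschitz function $\varphi$, and put $u(y,s)=\Ex\varphi(y+\sqrt s\,Z)$. Differentiating the Gaussian kernel gives, for $s>0$,
\begin{equation}\label{e.heat}
\partial_su=\tfrac12\partial_y^2u,\qquad |\partial_y^ju|=O(s^{-(j-1)/2})\quad(1\le j\le4).
\end{equation}

\medskip
\noindent\underline{Claim 3:} The conditional mean of $u(M_{k+1},s_{k+1})-u(M_k,s_k)$ is
\[ O\bigg(\frac{D_k}{s_k}+\frac{\|b\|\,\|\nu\|}{r_ks_k}+\frac{\|\nu\|^2}{r_ks_k^{3/2}}\bigg). \]

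\noindent\emph{Proof of Claim 3:}
Drop the index $k$, and condition also on the next switch $f$. By \eqref{e.step}, the two arguments of $u$ change by $\xi=b_fx_f$ and $\eta=\nu_fx_f-b_f^2$. Let $N^\pm$ be the values of $N$ for $x_f=\pm1$. Since $|N^+-N^-|\le d$, we have $|b_f|\le d/2$ and
\[ |\nu_f|=\tfrac12\big|\Ex[(N^+-N^-)(N^++N^--2M)]\big|\le d\,\Ex|N-M|\le d\sqrt S\le S/4+d^2. \]
Hence $|\eta|\le s/2$. Taylor's theorem and \eqref{e.heat} give
\[ u(M+\xi,s+\eta)-u(M,s)=\xi\,\partial_yu+\tfrac12(\xi^2+\eta)\,\partial_y^2u+O\bigg(\frac{|\xi|^3+|\xi\eta|}{s}+\frac{\eta^2}{s^{3/2}}\bigg), \]
with the derivatives taken at $(M,s)$. Both $\xi$ and $\xi^2+\eta=\nu_fx_f$ have mean zero. The error term is
\[ O\big(b_f^2/s+|b_f\nu_f|/s+\nu_f^2/s^{3/2}\big). \]
Averaging over $f$ proves the claim.

\medskip
By Claim~1 and the inequality $s_k\ge a$, the bound in Claim~3 is
\[ O\Bigg(\frac{D_k}{s_k}+\sqrt{\frac{K^2H}{r_k}\cdot\frac{D_k}{s_k}}+\sqrt{\frac{\omega_k}{r_k}\cdot\frac{D_k}{s_k^2}}+\frac{K^2H}{r_k\sqrt a}+\frac{\omega_k}{r_ka^{3/2}}\Bigg). \]
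Take expectations, sum over $k$, and apply the Cauchy--Schwarz inequality and Claim~2. We obtain
\[ |\Ex u(N,a)-u(\mu,\sigma^2+a)|=O\bigg(\Lambda+KH\sqrt\Lambda+\sqrt{\frac{H\omega}a}+\frac{K^2H^2}{\sqrt a}+\frac{H\omega}{a^{3/2}}\bigg). \]
Since $\varphi$ is $1$-Lipschitz, $\Ex u(N,a)$ is within $\sqrt a$ of $\Ex\varphi(N)$, and $u(\mu,\sigma^2+a)$ is within $\sqrt a$ of $\Ex\varphi(\mu+\sigma Z)$. Choose
\[ \sqrt a=\max\{2d,\ KH,\ (H\omega)^{1/4}\}. \]
As $\sigma\le dm$, we have $\Lambda=O(\log m)$. The total error is therefore
\[ O\big(L\sqrt{\log(2+\sigma)}+(H\omega)^{1/4}\big), \]
which proves (2) and (3).
\end{proof}

\section{Genus distributions}\label{s.gd}

\subsection{Cyclic orders from switches}

A vertex of large degree is not a switch with few points. We replace it by a network of small switches. The bounds in Theorem~\ref{t.switch} depend only logarithmically on the number of switches, so a network of polynomial size costs only a constant factor. Ge and \v Stefankovi\v c \cite{GS} used shuffling networks in a similar way in their work on counting Euler tours.

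\begin{lemma}\label{l.mix}
Let $\delta\ge2$ and $0<\varepsilon<1$. There are transpositions $\pi_1,\dots,\pi_t$ of $\{1,\dots,\delta\}$, with $t=\lceil2\delta^2\log(\delta!/\varepsilon^2)\rceil$, that have the following property. If each is applied in turn, independently with probability $1/2$, then the resulting permutation is within total variation distance $\varepsilon$ of uniform.
\end{lemma}

\begin{proof}
Let $1+g$ be the density of the current permutation relative to the uniform measure, and use the $L^2$ norm for that measure. Initially $\|g\|^2\le\delta!$. Write $\pi g$ for the translate of $g$ by a permutation $\pi$. Since $g$ has mean zero, the average of $\|g-\pi g\|^2$ over all $\pi$ is $2\|g\|^2$. Every permutation is a product of fewer than $\delta$ transpositions. By the triangle inequality, some transposition $\pi$ therefore has $\|g-\pi g\|^2\ge2\|g\|^2/\delta^2$.

Applying this transposition with probability $1/2$ replaces $g$ by $(g+\pi g)/2$, whose squared norm is
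\[ \|g\|^2-\tfrac14\|g-\pi g\|^2\le\Big(1-\frac1{2\delta^2}\Big)\|g\|^2. \]
After $t$ such steps $\|g\|\le\varepsilon$, and $\|g\|$ bounds the total variation distance.
\end{proof}

\begin{lemma}\label{l.network}
Let $G$ be a connected graph with $m$ edges, and let $N$ be the number of faces of a random orientable embedding, or of a random embedding, of $G$. There is a switching system with $d=8$ and $O(m^5)$ switches whose number $N'$ of components is within total variation distance $2m^{-3}$ of $N$. For a random embedding, this system satisfies the hypothesis of Theorem~\ref{t.switch}(3).
\end{lemma}

\begin{proof}
At a vertex of degree $\delta$, number the half-edges $1,\dots,\delta$. Take transpositions $\pi_1,\dots,\pi_t$ from Lemma~\ref{l.mix} with $\varepsilon=m^{-4}$, or none if $\delta=1$. Since $\delta\le2m$, we have $t=O(m^4)$. Make layers $0,\dots,t$, each with $\delta$ positions, and give each position an \emph{in-point} and an \emph{out-point}. Below, a fixed link is a switch whose two graphs coincide.

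Between layers $j-1$ and $j$, link in-points to in-points and out-points to out-points. The positions not moved by $\pi_j$ are joined straight across by fixed links. The two positions moved by $\pi_j$ form one switch with eight points, which either joins them straight across or exchanges them. In layer $t$, add a fixed link from the in-point of each position $i$ to the out-point of position $i+1$, modulo $\delta$.

Identify the positions of layer $0$ with the half-edges. For an edge of $G$ with half-edges $h$ and $h'$, link the in-point of each to the out-point of the other. For a random orientable embedding these links are fixed. For a random embedding they form one graph of a \emph{twisting switch}, whose other graph links in-point to in-point and out-point to out-point.

Let $\pi$ be the permutation produced at a vertex. The path from the in-point of $h$ through the layers and back ends at the out-point of $\pi^{-1}(\pi(h)+1)$. So the components are the faces of the ribbon graph with these cyclic orders and twists. A uniform $\pi$ gives a uniform cyclic order. There are at most $2m$ vertices, which gives the bound on total variation.

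For a random embedding, let $J$ be the set of twisting switches. They are balanced, as in Example~\ref{ex.petrial}. Once the other signs are fixed, $N'$ counts the faces of a random partial Petrial of a connected ribbon graph. Lemma~\ref{l.thin} then gives $S\ge(M-1)/2$.
\end{proof}

Both $N$ and $N'$ lie in $[1,2m]$, so they can be coupled with $\Ex(N-N')^2\le8/m<1$. It follows that
\begin{equation}\label{e.close}
|\Ex N-\Ex N'|\le1,\qquad\big|\sqrt{\Var N}-\sqrt{\Var N'}\big|\le1,\qquad|\W(N)-\W(N')|\le3.
\end{equation}

\subsection{The central limit theorem}\label{ss.main}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Discard any isolated vertices. By \eqref{e.euler} and \eqref{e.genus}, in every case $\gamma$ is a constant minus $N$, where $N$ is the number of faces or, for partial duals, is $p(\BA)+p(\BA^c)$. Hence $\W(\gamma)=\W(N)$.

Cases (a) and (b) follow from Examples~\ref{ex.dual} and~\ref{ex.petrial} and Theorem~\ref{t.switch}(3). Case (e) follows from Example~\ref{ex.dual} and Theorem~\ref{t.switch}(2).

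For (d), take the directed edges as points and the vertices as switches. A vertex has at most two cyclic orders. Each of them links every directed edge entering the vertex to the one that leaves next along a face. The components are the faces, and $d=6$. We have $n_f\le3$, and by \eqref{e.euler} and \eqref{e.local}, $n_f^+$ and $n_f^-$ have the same parity. So if they differ, they are $1$ and $3$. Every switch is balanced, and Theorem~\ref{t.switch}(3) applies.

For (c) and (f), apply parts (3) and (2) of Theorem~\ref{t.switch}, respectively, to the system of Lemma~\ref{l.network}. Replacing $m$ by $O(m^5)$ changes $L$ and $\log m$ by bounded factors, and \eqref{e.close} transfers the bounds from $N'$ to $N$.
\end{proof}

The same systems and Theorem~\ref{t.switch}(1) show that
\begin{equation}\label{e.upper}
\sigma^2=O(L\mu)
\end{equation}
in all six cases.

\subsection{The local limit theorem}\label{ss.local}

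To pass to individual probabilities, we find many fair coin tosses inside the genus, as in the Bernoulli-part method of Davis and McDonald \cite{DM}. These make the characteristic function small away from the origin.

\begin{lemma}\label{l.fourier}
Consider a sequence of integer-valued random variables $X$, with standard deviations $\sigma$, and of real numbers $n\to\infty$ with $n\le\sigma^2$. Suppose that
\[ |\Ex e^{\ii\theta X}|\le e^{-n\theta^2}+O(n^{-2})\quad(|\theta|\le\pi)
\qquad\text{and}\qquad
\sigma^3(1+\W(X))(\log n)^2/n^2\to0. \]
Then both conclusions of Theorem~\ref{t.local} hold.
\end{lemma}

\begin{proof}
Put $z_k=(k-\Ex X)/\sigma$ and $\psi_k=\phi(z_k)/\sigma$, and let $\nabla p_k=p_k-p_{k-1}$. Express $p_k$ and $\psi_k$ by Fourier inversion, over $[-\pi,\pi]$ and over $\mathbb R$ respectively. Applying $\nabla^j$ multiplies each integrand by a factor of modulus at most $|\theta|^j$.

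Let $\theta_0=2\sqrt{\log n/n}$. For $|\theta|\le\theta_0$, the two characteristic functions differ by at most $2|\theta|\W(X)$. For $j\le2$, the range $|\theta|>\theta_0$ contributes $O(n^{-2})$ to each integral. Hence
\[ |\nabla^jp_k-\nabla^j\psi_k|=O\big(\W(X)\theta_0^{j+2}+n^{-2}\big)\qquad(j=0,1,2). \]
Since $\sigma\theta_0\ge1$, the hypothesis shows that this is $o(\sigma^{-j-1})$. Therefore $\sigma^{j+1}\nabla^jp_k=\phi^{(j)}(z_k)+o(1)$, uniformly in $k$. The case $j=0$ is the first conclusion. For the second,
\begin{align*}
\sigma^4(p_k^2-p_{k-1}p_{k+1})&=\sigma^4\big(\nabla p_k\,\nabla p_{k+1}-p_k\nabla^2p_{k+1}\big)\\
&=\phi'(z_k)^2-\phi(z_k)\phi''(z_k)+o(1)=\phi(z_k)^2+o(1),
\end{align*}
and $\phi(z_k)$ is bounded away from zero for $|z_k|\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.local}(1)]
Let $N$ be the number of faces, so that $X$ is a constant minus $N$. By Lemma~\ref{l.thin}, applied in case (c) to each choice of cyclic orders, $N-1$ is the number of heads in a random number $\tau$ of fair tosses. In particular $\sigma^2\ge(\mu-1)/2$. Since $N-1\le\tau$ and $|\cos(\theta/2)|\le e^{-\theta^2/8}$ for $|\theta|\le\pi$,
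\[ |\Ex e^{\ii\theta X}|\le\Ex|\cos(\theta/2)|^\tau\le e^{-\mu\theta^2/32}+\Pb(N\le1+\mu/4). \]
By Theorem~\ref{t.switch}(1), together with Lemma~\ref{l.network} and \eqref{e.close} in case (c), the last probability is at most $2e^{-\mu/(CL)}+2m^{-3}$ for large $m$.

Take $n=\mu/32$. From $(\log m)^6\le\mu\le2m$ we get $L=O(n^{1/6}\log n)$, so that probability is $O(n^{-2})$. By \eqref{e.upper} and Theorem~\ref{t.main}, $\sigma^2=O(Ln)$ and $\W(X)=O(L\sqrt{\log n})$. Thus
\[ \sigma^3(1+\W(X))(\log n)^2/n^2=O\big(n^{-1/12}(\log n)^5\big)\to0, \]
and Lemma~\ref{l.fourier} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.local}(2)]
Every vertex has degree at least three, and every face is bounded by a cycle of length at least three. Give each of the $2m$ corners the weight $1/\delta+1/\lambda$, where $\delta$ is the degree of its vertex and $\lambda$ is the length of its face. By Euler's formula the total weight is $m+2$. Call a corner \emph{light} if $\delta,\lambda\le11$. A light corner has weight at most $2/3$, and any other corner has weight at most $5/12$. So at least $2m/3$ corners are light.

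The \emph{block} of a light corner is the set of edges incident with its vertex or lying on its face. A block has at most $20$ edges, and an edge lies in the blocks of at most $44$ light corners. We can therefore choose at least $m/1320$ disjoint blocks. In each chosen block, mark one of the two edges that form its corner. Call the block \emph{active} if all of its unmarked edges belong to $\BA$. The blocks are active independently, each with probability at least $2^{-19}$.

Let $\be$ be the marked edge of an active block, and suppose that $\be\in\BA$. The face of the corner is then a face of the spanning subgraph on $\BA$, and it runs along just one side of $\be$. So deleting $\be$ from $\BA$ lowers $p(\BA)$ by one. The vertex of the corner is isolated in the spanning subgraph on $\BA^c$, and $\be$ is not a loop. So adding $\be$ to $\BA^c$ lowers $p(\BA^c)$ by one. By \eqref{e.genus}, moving $\be$ out of $\BA$ raises the genus by exactly one, whatever is done outside the block.

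Condition on all edges except the marked edges of active blocks. Then $X$ is a constant plus the number of heads in one fair toss for each active block. Hence, for $|\theta|\le\pi$,
\[ |\Ex e^{\ii\theta X}|\le\big(1-2^{-19}(1-|\cos(\theta/2)|)\big)^{m/1320}\le e^{-n\theta^2}, \]
where $n$ is a fixed positive multiple of $m$. Letting $\theta\to0$ shows that $\sigma^2\ge n$. Each edge changes $X$ by at most one, so $\sigma^2\le m$. Finally, Theorem~\ref{t.main}(a) gives $\W(X)=O((\log m)^2)$, and Lemma~\ref{l.fourier} applies.
\end{proof}

\end{document}
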